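\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\law}{\mathcal{L}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Convolutions of Unbounded Operators]{Tree, Monotone and Boolean
Convolutions for Sums and Polynomials of Unbounded Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sum of any finite family of tree independent self-adjoint operators is shown
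to be self-adjoint on the intersection of the domains, with distribution given
by the tree convolution. This extends Franz's theorems on monotone and boolean
independence and answers a question of Davis, Jekel and Wang. An ellipticity
condition gives the corresponding result for polynomials. It applies to products
of any number of positive operators, and to all self-adjoint polynomials in
conditionally free operators whose second marginals have infinite support.
Finally, we determine exactly which polynomials in boolean independent
operators, or in two monotonically independent operators, extend continuously
from bounded to unbounded operators.
\end{abstract}

\maketitle

\section{Introduction}

A convolution in quantum probability can be described analytically, by an
equation for Cauchy transforms, or probabilistically, as the distribution of a
sum, a product or another polynomial of independent operators. For measures with
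non-compact support the second description requires a theorem, since a
polynomial in unbounded self-adjoint operators need not even be densely defined.
Our aim is to prove such theorems for all independences defined by trees, and to
find their exact range in the monotone and boolean cases.

For free independence the problem was solved by Bercovici and Voiculescu
\cite{BV}, using the algebra of operators affiliated with a tracial von Neumann
algebra. For monotone and boolean independence there is no trace. Franz
\cite{Fr} treated pairs of operators by computing resolvents explicitly. He
proved that $X+Y$ is essentially self-adjoint and that its distribution is the
monotone or boolean convolution \cite[Theorems 3.10 and 4.9]{Fr}. He also proved
essential self-adjointness for products of the form $\sqrt XY\sqrt X$.

Jekel and Liu \cite{JL} later attached an independence of $N$ bounded operators
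to every rooted subtree $\T$ of the $N$-regular tree. This family contains free,
boolean, monotone and orthogonal independence, and mixtures of them. Davis, Jekel
and Wang \cite{DJW} extended the associated convolutions to all probability
measures by complex analysis. In their section on open questions they ask whether
these convolutions come from the addition of independent unbounded operators.

Theorem \ref{thm-sum} gives a positive answer for every tree and all measures.
The sum is self-adjoint on its natural domain, so that no closure has to be
taken, and matrix coefficients are allowed. The reason is that the spectral
subspaces near infinity of independent operators are almost orthogonal.

Next we turn to polynomials. The direct analogue of the free result is false. If
$X$ is the projection onto the state vector and $Y$ has no second moment, then
$XYX$ is not densely defined, although such $X$ and $Y$ can be boolean
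independent. In Theorem \ref{thm-ell} we prove self-adjointness and continuity,
for every tree, under an ellipticity condition on a linearization of the
polynomial. For unbounded operators this condition is equivalent to the a priori
estimate on which the proof rests. As a consequence we obtain multiplicative
convolutions of $N$ measures for every tree (Corollary \ref{cor-prod}). We also
obtain arbitrary polynomials in conditionally free operators whose second
marginals have infinite support (Corollary \ref{cor-cfree}). Conditionally free
independence was introduced in \cite{BLS}. Its additive convolution was extended
to unbounded supports analytically in \cite{Be,Wa}, and polynomials in variables
with all moments are studied in \cite{CLS}.

Finally, Theorem \ref{thm-class} gives a necessary and sufficient condition in
the setting of \cite{Fr}. A polynomial $P$ in boolean independent operators
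extends continuously to unbounded operators if and only if the characteristic
polynomial of its matrix models has, in each eigenvalue of the $j$-th variable,
degree at most $\deg P(0,\dots,t,\dots,0)$. For a monotone pair the condition
concerns only the second variable. All the sums and positive products of
\cite{Fr} pass this test. The commutator and the anticommutator, whose
distributions were computed from moments in \cite{BT,MT}, fail it. For other
trees, including that of three monotone variables, we obtain a sufficient
condition but no complete classification.

\section{Preliminaries}

\subsection{Quantum probability}

Hilbert spaces are separable and inner products are linear in the second
argument. Sums and products of operators carry their natural domains. We write
$\law(X,\Omega)$ for the spectral measure of a self-adjoint operator $X$ in the
unit vector $\Omega$, and $X_n\to X$ for strong resolvent convergence. We use
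three standard facts \cite[Theorems VIII.20, VIII.26, VIII.22]{RS}.

\begin{enumerate}
\item[(F1)] If $X_n\to X$, then $h(X_n)\to h(X)$ strongly for $h\in C_b(\R)$. In
particular the measures $\law(X_n,\Omega)$ converge weakly and are tight.
\item[(F2)] $X_n\to X$ holds if and only if for every $f\in\Dom X$ there are
$f_n\in\Dom X_n$ with $f_n\to f$ and $X_nf_n\to Xf$. In this case, if $g_n\to g$
and $X_ng_n\to h$ weakly, then $g\in\Dom X$ and $Xg=h$.
\item[(F3)] If the $X_n$ are self-adjoint and $(\pm i-X_n)^{-1}$ converge
strongly to injective operators, then $X_n$ converges to a self-adjoint operator.
\end{enumerate}

We also need Richter's theorem \cite{Ri}: given a probability measure and
finitely many integrable functions, there is a finitely supported probability
measure that gives these functions the same integrals.

\subsection{Tree independence}

We recall the construction of \cite{JL}. A word in the letters $1,\dots,N$ is
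\emph{alternating} if neighbouring letters are different. A \emph{tree} is a set
$\T$ of alternating words that contains the empty word and such that $js\in\T$
implies $s\in\T$. The pair $(s,js)$ is then called a \emph{$j$-edge}. Every word
lies on at most one $j$-edge.

Let $H_j$ be Hilbert spaces with unit vectors $\xi_j$, and let
$H_j^\circ=H_j\ominus\C\xi_j$. Put
\[
H^\emptyset=\C\Omega,\qquad
H^{j_1\cdots j_l}=H_{j_1}^\circ\otimes\dots\otimes H_{j_l}^\circ,\qquad
H=H_\T=\bigoplus_{s\in\T}H^s .
\]
The component of $f\in H$ in $H^s$ is denoted by $f(s)$. For each $j$-edge we
identify $H^s\oplus H^{js}$ with $H_j\otimes H^s$, sending $f\in H^s$ to
$\xi_j\otimes f$. If $x$ is an operator on $H_j$, then $\lambda_j(x)$ acts as
$x\otimes1$ on each of these spaces, and as zero on $H^s$ if $s$ lies on no
$j$-edge.

\begin{definition}
Let $x_j$ be self-adjoint operators on $H_j$, not necessarily bounded. The
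self-adjoint operators $X_j=\lambda_j(x_j)$ are called
\emph{$\T$-independent} with \emph{marginals} $\mu_j=\law(x_j,\xi_j)$.
\end{definition}

The tree of all alternating words gives free independence,
$\{\emptyset,1,\dots,N\}$ gives boolean independence, and $\{\emptyset,1,2,21\}$
gives monotone independence.

We will always work in this model, and nothing is lost by doing so. Suppose that
other self-adjoint operators have a cyclic state vector and that their bounded
continuous functions have the same mixed moments as in the model. Then they are
unitarily equivalent to the restrictions of the $X_j$ to a common reducing
subspace, cf.\ \cite[Theorems 3.5 and 4.5]{Fr}, and self-adjointness on the
natural domain passes to such a subspace.

If $x_j^{(n)}\to x_j$, then $X_j^{(n)}=\lambda_j(x_j^{(n)})\to X_j$. Weakly
convergent marginals can be realized by convergent operators, namely by their
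quantile functions acting on $L^2(0,1)$. Our continuity statements for operators
therefore imply weak continuity for distributions.

In \cite{DJW} a convolution $\boxplus_\T(\mu_1,\dots,\mu_N)$ is defined for all
probability measures on $\R$. We need two properties proved there: it is weakly
continuous in $(\mu_1,\dots,\mu_N)$, and it equals $\law(X_1+\dots+X_N,\Omega)$
when the $x_j$ are bounded.

\section{Additive Convolutions}

The following estimate is of the kind used by Voiculescu \cite{Vo} to bound sums
of free variables. Passing from almost orthogonal subspaces to closed sums is
also a familiar step, see e.g.\ \cite{Fe}. Let $E_j$ be the projection onto the
sum of the spaces $H^s$ for which $s$ begins with $j$.

\begin{lemma}\label{lem-angle}
Let $q_j$ be projections on $H_j$ with $\|q_j\xi_j\|\le\delta$. Then
$\|(1-E_j)\lambda_j(q_j)\|\le\delta$, and
$\|\lambda_i(q_i)\lambda_j(q_j)\|\le2\delta$ for $i\ne j$.
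\end{lemma}

\begin{proof}
We have $(1-E_j)\lambda_j(q_j)=\lambda_j(|\xi_j\rangle\langle\xi_j|q_j)$, which
gives the first bound. Since $E_i\le 1-E_j$,
\[
\|\lambda_i(q_i)\lambda_j(q_j)\|\le\|\lambda_i(q_i)(1-E_i)\|
+\|E_i\lambda_j(q_j)\|\le2\delta. \qedhere
\]
\end{proof}

Let $K$ be a finite-dimensional Hilbert space. Operators on $K$ and on $H$ act on
$K\otimes H$ without change of notation.

\begin{proposition}\label{prop-tail}
Choose $R>0$ with $\mu_j(\{|x|>R\})\le(4N)^{-2}$ for all $j$. Let $k_j$ be
projections on $K$, put $p_j=k_j\otimes1_{\{|x|>R\}}(X_j)$, and define
\[
V:\bigoplus_j\Ran p_j\to K\otimes H,\qquad V(g_1,\dots,g_N)=g_1+\dots+g_N .
\]
Then $V^*V\ge\frac12$. Moreover:
\begin{enumerate}
\item[(a)] For any $g_1,\dots,g_N\in K\otimes H$ there is an $f$ with
$p_jf=p_jg_j$ for all $j$ and $\|f\|^2\le2\sum_j\|g_j\|^2$.
\item[(b)] If $f_j\in K\otimes\Dom X_j$, then
$\|X_if_i\|\le2\|\sum_jX_jf_j\|+3R\sum_j\|f_j\|$ for all $i$.
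\end{enumerate}
\end{proposition}

\begin{proof}
The diagonal entries of $V^*V$ are identities, and by Lemma \ref{lem-angle} the
other entries have norm at most $1/(2N)$. Hence $\|V^*V-1\|\le\frac12$. For (a),
take $f=V(V^*V)^{-1}(p_jg_j)_j$. For (b), take $k_j=1$ and combine
\[
\|p_iX_if_i\|\le\sqrt2\,\Big\|\sum_jp_jX_jf_j\Big\|
\qquad\text{with}\qquad \|(1-p_j)X_jf_j\|\le R\|f_j\|. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm-sum}
Let $\T$ be any tree and let $X_1,\dots,X_N$ be $\T$-independent self-adjoint
operators with marginals $\mu_1,\dots,\mu_N$. Then $X_1+\dots+X_N$ is
self-adjoint on $\bigcap_j\Dom X_j$, and
\[
\law(X_1+\dots+X_N,\Omega)=\boxplus_\T(\mu_1,\dots,\mu_N).
\]
More generally, if $A_1,\dots,A_N$ are hermitian operators on $K$, then
$S=\sum_jA_j\otimes X_j$ is self-adjoint on
\[
\{F\in K\otimes H;\ A_jF\in K\otimes\Dom X_j\text{ for all }j\}.
\]
If $x_j^{(n)}\to x_j$ for all $j$, then the corresponding sums $S_n$ converge to
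$S$.
\end{theorem}

\begin{proof}
Use Proposition \ref{prop-tail} with $k_j$ the projection onto $\Ran A_j$. The
self-adjoint operator $Z_j=A_j\otimes X_j$ commutes with $p_j$, and
$\|Z_j(1-p_j)\|\le R\|A_j\|$. Let $D$ be the direct sum of the restrictions of
the $Z_j$ to $\Ran p_j$. Since $V^*F=(p_jF)_j$, we have
\[
S=VDV^*+\sum_jZ_j(1-p_j),
\]
with equality of domains. Write $V=W|V|$, where $W$ is an isometry and $|V|$ is
bounded with bounded inverse. Then $|V|D|V|$ is self-adjoint, and so is
$VDV^*=W|V|D|V|W^*$. The remaining terms are bounded and symmetric, so $S$ is
self-adjoint.

Now let $x_j^{(n)}\to x_j$. By tightness one $R$ serves for all $n$. Let
$F\in\Dom S$. By (F2) there are $G_{j,n}\to F$ with $Z_j^{(n)}G_{j,n}\to Z_jF$.
Applying Proposition \ref{prop-tail}(a) to the vectors $G_{j,n}-F$, we find
$F_n\to F$ with $p_j^{(n)}F_n=p_j^{(n)}G_{j,n}$ for all $j$. Therefore
$F_n\in\Dom S_n$ and
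\[
\|Z_j^{(n)}(F_n-G_{j,n})\|\le R\|A_j\|\,\|F_n-G_{j,n}\|\to0 .
\]
Thus $S_nF_n\to SF$, and $S_n\to S$ by (F2).

To identify the distribution, apply this to the truncations
$x_j^{(n)}=x_j1_{[-n,n]}(x_j)$ and use the continuity of $\boxplus_\T$.
\end{proof}

\section{Polynomial Convolutions}

\subsection{Linearizations}

Let $P=\sum_wP[w]t_w$ be a self-adjoint polynomial in non-commuting hermitian
variables $t_1,\dots,t_N$. Here $w=j_1\cdots j_l$ runs over all words and
$t_w=t_{j_1}\cdots t_{j_l}$. The reduction of polynomials to matrix-valued linear
expressions is well known in free probability \cite{HT,BMS}. We use it in the
form that comes from the theory of rational series \cite{BR}.

\begin{definition}
A \emph{linearization} of $P$ consists of operators $J,T_1,\dots,T_N$ on a
finite-dimensional Hilbert space $K$ and a vector $v\in K$, with the following
properties. The operator $J$ is invertible, $J$ and all $JT_j$ are hermitian,
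$T_w=T_{j_1}\cdots T_{j_l}$ vanishes for all sufficiently long words, and
$P[w]=u^*T_wv$ for all $w$. Here $u=Jv$ and $u^*=\langle u,\cdot\,\rangle$.
\end{definition}

Put $K_0=K$ and $K_{k+1}=\sum_jT_jK_k$, and fix $\nu$ with $K_\nu=0$. Define
\[
LF=F-\sum_jX_jT_jF\quad\text{on}\quad
\mathcal D=\{F\in K\otimes H;\ T_jF\in K\otimes\Dom X_j\text{ for all }j\}.
\]
By Theorem \ref{thm-sum}, $\Lambda=JL$ is self-adjoint. If $LF=0$, then
$F\in K_k\otimes H$ for all $k$ by induction, so $L$ is injective. We can
therefore define an operator $P(X)$ by
\begin{equation}\label{eq-def}
P(X)f=u^*F\qquad\text{whenever } F\in\mathcal D \text{ and } LF=v\otimes f .
\end{equation}
It is symmetric, since $LF=v\otimes f$ means $\Lambda F=u\otimes f$. For bounded
$X_j$ it is the usual value of $P$.

Every $P$ has a \emph{minimal linearization}. Let $T_j$ act on polynomials by
deleting a final factor $t_j$ and annihilating all monomials that do not end in
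$t_j$. Let $K$ be the span of the polynomials $T_wP$, and let $v=P$. If
$\tilde w$ denotes the reversed word, then $[T_wP,T_{w'}P]=P[\tilde ww']$ defines
a non-degenerate hermitian form on $K$ for which the $T_j$ are symmetric. We let
$J$ represent this form in some inner product on $K$. Then $u^*$ takes the
constant term, and the rank of $T_j$ is
\[
\rk_jP=\text{the rank of the matrix }\big(P[wjw']\big)_{w,w'} .
\]
If we write $F=\sum_wt_w\otimes F[w]$, then \eqref{eq-def} becomes Horner's
scheme,
\[
F[w]=P[w]f+\sum_jX_jF[wj],\qquad P(X)f=F[\emptyset].
\]

\subsection{Ellipticity}

For $s\in\T$, the \emph{branch} above $s$ is the tree $\T_s=\{r;\ rs\in\T\}$. The
operators $x_i$ give rise to operators $X_i$ and $L$ on this tree as well. If $s$
begins with $j$, then $X_j\Omega=0$ in $H_{\T_s}$.

\begin{definition}
A linearization is \emph{elliptic at $j$}, for given $\T$ and $x_1,\dots,x_N$, if
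the following holds for every $s\in\T$ that begins with $j$ and has $H^s\ne0$.
The system
\begin{equation}\label{eq-ell}
LG=c\otimes\Omega,\qquad u^*G=0,\qquad\langle\Omega,T_jG\rangle=0
\end{equation}
on the branch $\T_s$ has no solution with $G\in\mathcal D$ and
$0\ne c\in\Ran T_j$.
\end{definition}

The last equation is an equation in $K$. The system describes what remains of
$L$ above $s$ when the $j$-th operator is infinite at $s$.

\begin{theorem}\label{thm-ell}
Let $X_1,\dots,X_N$ be $\T$-independent, and fix a linearization of $P$.
\begin{enumerate}
\item[(i)] If it is elliptic at every $j$, then there is a constant $C$ with
\begin{equation}\label{eq-apriori}
\|F\|\le C\big(\|LF\|+\|u^*F\|\big)\qquad\text{for all }F\in\mathcal D,
\end{equation}
and $P(X)$ is self-adjoint. If $x_j^{(n)}\to x_j$ for all $j$, then $P(X^{(n)})$
is self-adjoint for large $n$ and converges to $P(X)$.
\item[(ii)] If it is not elliptic at some $j$ for which $x_j$ is unbounded, then
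\eqref{eq-apriori} fails for every $C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume ellipticity, and let $x_j^{(n)}\to x_j$. Constant sequences are allowed.
We claim that \eqref{eq-apriori} holds for the corresponding operators $L_n$ for
all large $n$, with one constant $C$. Otherwise, along a subsequence, there are
unit vectors $F_n$ with $L_nF_n\to0$ and $u^*F_n\to0$. The vectors
$Y_{i,n}=X_i^{(n)}T_iF_n$ are bounded by Proposition \ref{prop-tail}(b). We will
construct a solution of \eqref{eq-ell}, passing to further subsequences when
necessary.

\emph{Step 1: one of the $Y_{i,n}$ has mass at infinity.} Let $k$ be maximal such
that the distance from $F_n$ to $K_k\otimes H$ tends to zero. There is a linear
functional $\ell$ on $K$ that vanishes on $K_{k+1}$ and satisfies
$\ell F_n\not\to0$. We have $\ell T_iF_n\to0$ for all $i$, and
$\ell F_n-\sum_i\ell Y_{i,n}\to0$. So for some $j$ we may assume that
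$f_n=\ell T_jF_n$ tends to zero while $\|X_j^{(n)}f_n\|$ stays away from zero.

Put $R_n=\|f_n\|^{-1/2}$ and $q_n=1_{\{|x|>R_n\}}(x_j^{(n)})$. Then
$R_n\to\infty$, and
\[
\|(1-\lambda_j(q_n))X_j^{(n)}f_n\|\le R_n\|f_n\|\to0,\qquad
\|\lambda_j(q_n)T_jF_n\|\le\|Y_{j,n}\|/R_n .
\]
Hence
\begin{equation}\label{eq-mass}
\liminf_n\|\lambda_j(q_n)Y_{j,n}\|>0,\qquad\lambda_j(q_n)T_jF_n\to0 .
\end{equation}
By tightness, $\|q_n\xi_j\|\to0$. Let $\pi_n$ be the projection onto the image of
$\Ran q_n$ under the orthogonal projection $H_j\to H_j^\circ$. The ranges of
$\pi_n$ and $q_n$ differ by the rotation of at most one line, and
$\|\pi_n-q_n\|=\|q_n\xi_j\|$ for large $n$. Thus \eqref{eq-mass} also holds with
$\pi_n$ in place of $q_n$.

\emph{Step 2: restriction to a branch.} Choose an orthonormal basis
$\mathcal E_n$ of $\Ran\lambda_j(\pi_n)$ such that each $e\in\mathcal E_n$ lies
in a single space $H^s$. The word $s=s(e)$ begins with $j$. The map
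$g\mapsto g\otimes e$ is an isometry from $H_{\T_s}$ to $H_\T$, and we denote its
adjoint by $f\mapsto f^e$. The only edge that joins the words $rs$ to the rest of
$\T$ is the $j$-edge at $s$. Therefore, with
$c_e=\langle e,Y_{j,n}\rangle\in\Ran T_j$,
\begin{equation}\label{eq-slice}
\begin{split}
X_i^{(n)}T_iF_n^e&=Y_{i,n}^e-\delta_{ij}\,c_e\otimes\Omega,\\
L_nF_n^e&=(L_nF_n)^e+c_e\otimes\Omega .
\end{split}
\end{equation}

Different branches may be nested, so we use the weighted norm
$|g|^2=\sum_r2^{-|r|}\|g(r)\|^2$, where $|r|$ is the length of $r$. For fixed
$l$, the spaces $H^r\otimes e$ with $|r|=l$ and $e\in\mathcal E_n$ are mutually
orthogonal. Hence $\sum_e|f^e|^2\le2\|f\|^2$. Put
\[
a_e=|F_n^e|^2+\sum_i|Y_{i,n}^e|^2,\qquad
b_e=|(L_nF_n)^e|^2+|u^*F_n^e|^2+\|\langle e,T_jF_n\rangle\|^2 .
\]
By Step 1 there are positive numbers $\gamma$, $C_1$ and $\eta_n\to0$ such that,
for large $n$,
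\[
\sum_e\|c_e\|^2\ge\gamma,\qquad\sum_ea_e\le C_1,\qquad\sum_eb_e\le\eta_n .
\]
Consequently some $e=e_n$ satisfies $c_e\ne0$ and
\[
a_e+b_e/\eta_n\le\gamma^{-1}(C_1+1)\|c_e\|^2 .
\]
Put $G_n=F_n^e/\|c_e\|$ and $c_n=c_e/\|c_e\|$. By \eqref{eq-slice}, $G_n$ and
$X_i^{(n)}T_iG_n$ are bounded in the weighted norm. In the same norm,
\[
L_nG_n-c_n\otimes\Omega\to0,\qquad u^*G_n\to0,
\]
and also $\langle\Omega,T_jG_n\rangle\to0$.

\emph{Step 3: passage to the limit.} By a diagonal argument we may assume that
each word either belongs to $\T_{s(e_n)}$ for all large $n$, or does so for no
large $n$. The words of the first kind form a tree $\T'$. We may also assume that
$c_n$ converges to a unit vector $c\in\Ran T_j$, and that the components of $G_n$
and of $X_i^{(n)}T_iG_n$ at each $r\in\T'$ converge weakly. Let $G(r)$ be the
limit of $G_n(r)$. By (F2), applied to each edge, the family $G$ satisfies
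\eqref{eq-ell} on $\T'$, with the $X_i$ applied edge by edge.

For $r\ne\emptyset$ we have $G(r)=\sum_i(X_iT_iG)(r)$, and the right-hand side
involves only words of length at least $|r|-1$. By induction on $k$ it follows
that $G(r)\in K_k\otimes H^r$ whenever $|r|\ge k$. So $G(r)=0$ for $|r|\ge\nu$.
For large $n$ the trees $\T'$ and $\T_{s(e_n)}$ have the same words of length at
most $\nu$, and $G$ then solves \eqref{eq-ell} on $\T_{s(e_n)}$. This contradicts
ellipticity and proves the claim.

\emph{Step 4: self-adjointness and continuity.} For $z=\pm i$ put
$\Lambda_z=\Lambda-z^{-1}uu^*$. The imaginary part of
$\langle F,\Lambda_zF\rangle$ gives $\|u^*F\|^2\le\|F\|\,\|\Lambda_zF\|$.
Together with \eqref{eq-apriori} this shows that $\|F\|\le C'\|\Lambda_zF\|$.
Since $\Lambda_z^*=\Lambda_{\bar z}$, both operators have bounded inverses.

Given $g\in H$, let $F=z^{-1}\Lambda_z^{-1}(u\otimes g)$ and $f=z^{-1}(g+u^*F)$.
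Then $\Lambda F=u\otimes f$ and $(z-P(X))f=g$. A symmetric operator for which
$\pm i-P(X)$ are surjective is densely defined and self-adjoint, and we have
\[
(z-P(X))^{-1}=z^{-1}+z^{-2}u^*\Lambda_z^{-1}u .
\]
The same holds for $X^{(n)}$ when $n$ is large, with
$\|\Lambda_{n,z}^{-1}\|\le C'$. By Theorem \ref{thm-sum} and (F2), each
$F\in\mathcal D$ is a limit of vectors $F_n$ with
$\Lambda_{n,z}F_n\to\Lambda_zF$. Hence $\Lambda_{n,z}^{-1}\to\Lambda_z^{-1}$
strongly, which completes the proof of (i).

For (ii), let $G$ and $c=T_jc'\ne0$ solve \eqref{eq-ell} on the branch above
$s=js'$. Choose unit vectors $g_n\in\Ran1_{\{|x|>n\}}(x_j)\otimes H^{s'}$, and
let $e_n=E_jg_n\in H^s$. By Lemma \ref{lem-angle}, $g_n-e_n\to0$. In the same
spectral subspace there are $h_n\to0$ with $X_jh_n=g_n$. Proposition
\ref{prop-tail}(a), with $K=\C$, gives for $n\ge R$ vectors $f_n\to0$ with
$p_jf_n=h_n$ and $p_if_n=0$ for $i\ne j$. Then $X_jf_n-g_n\to0$ and $X_if_n\to0$
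for $i\ne j$.

Because $\langle\Omega,T_jG\rangle=0$, we have $G\otimes e_n\in\mathcal D$ and
$L(G\otimes e_n)=c\otimes e_n$. The vectors $F_n=G\otimes e_n+c'\otimes f_n$
therefore satisfy $LF_n\to0$, $u^*F_n\to0$ and $\|F_n\|\to\|G\|>0$.
\end{proof}

\subsection{Multiplicative convolutions on $\R_+$}

\begin{corollary}\label{cor-prod}
Let $\T$ be any tree. Let $y_j$ be positive self-adjoint operators on $H_j$ with
$\law(y_j,\xi_j)\ne\delta_0$, and put $Y_j=1+\lambda_j(y_j-1)$. Then
\[
\sqrt{Y_1}\cdots\sqrt{Y_{N-1}}\;Y_N\sqrt{Y_{N-1}}\cdots\sqrt{Y_1}
\]
is positive and self-adjoint on its natural domain. Its distribution depends
weakly continuously on the measures $\law(y_j,\xi_j)\neq\delta_0$.
\end{corollary}

\begin{proof}
Take $x_j=\sqrt{y_j}-1$ for $j<N$, and $x_N=y_N-1$. Let $M=2N-1$ and
$(i_1,\dots,i_M)=(1,\dots,N,\dots,1)$. On $K=\C^{M+1}$, with basis
$b_0,\dots,b_M$, put $v_k=b_k+\dots+b_M$ and
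\[
v=v_0,\qquad T_j=\sum_{k:\,i_k=j}|v_k\rangle\langle b_{k-1}|,\qquad
Jv_k=b_{M-k}.
\]
The matrix entries of $J$ are $\delta_{k+l,M}-\delta_{k+l,M-1}$, so $J$ is
hermitian. The $JT_j$ are hermitian because $i_k=i_{M+1-k}$. For
$F=(f_0,\dots,f_M)$, the equation $LF=v\otimes f$ says that $f_0=f$ and
$f_k=(1+X_{i_k})f_{k-1}$, and we have $u^*F=f_M$. Thus \eqref{eq-def} is the
product in question, on its natural domain.

To check ellipticity we first make an observation, valid on any tree. Suppose
that $0\ne f\in\Dom\sqrt{Y_i}$ is supported on words that do not contain $i$.
Then $\sqrt{Y_i}f\ne0$, because $\sqrt{y_i}\,\xi_i\ne0$, and the only new letter
that can appear is $i$. Hence no product of square roots with distinct indices
annihilates $\Omega$.

Let $G=(f_0,\dots,f_M)$ and $c=\sum_kc_kv_k$ solve \eqref{eq-ell}, where $c_k=0$
unless $i_k=j$. This means that
\[
f_0=f_M=0,\qquad f_k=(1+X_{i_k})f_{k-1}+c_k\Omega,
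\]
and that $f_{k-1}\perp\Omega$ whenever $i_k=j$. If $j<N$, then $f_j=c_j\Omega$
and
\[
0=\langle f_j,f_{M-j}\rangle=\big\|\sqrt{Y_N}\cdots\sqrt{Y_{j+1}}f_j\big\|^2,
\]
so $c_j=0$. For every $j\le N$ we now have
$0=f_M=\sqrt{Y_1}\cdots\sqrt{Y_{j-1}}(c_{M+1-j}\Omega)$. Thus $c=0$, and Theorem
\ref{thm-ell} applies.
\end{proof}

\begin{remark}
The measure $\delta_0$ has to be excluded. For $\T=\{\emptyset,2,12\}$ and
$y_1=0$, the operator $Y_1$ is the projection onto $\C\Omega$. If
$\xi_2\notin\Dom y_2$, the domain of the product is then $\Omega^\perp$.
\end{remark}

\subsection{Conditionally free convolutions}

Take $2N$ letters $j,j'$ and the tree consisting of the empty word and the words
$i_1'\cdots i_{l-1}'i_l$ with $i_k\ne i_{k+1}$. The operators $X_j$ and $X_{j'}$
act on orthogonal subspaces. The sums $Z_j=X_j+X_{j'}$ are the usual realization
of conditionally free operators with marginals $(\mu_j,\mu_{j'})$ \cite{BLS}. For
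$x_{j'}=x_j$ they are free. By Theorem \ref{thm-sum}, $Z_1+\dots+Z_N$ is always
self-adjoint.

\begin{corollary}\label{cor-cfree}
Assume that all $\mu_{j'}$ have infinite support. Then for every self-adjoint
polynomial $P$, the operator $P(Z)$ given by Horner's scheme is self-adjoint. Its
distribution depends weakly continuously on such marginals.
\end{corollary}

\begin{proof}
Use the minimal linearization of $P$, with $T_{j'}=T_j$. Consider the branch
above a word that begins with $j$ or $j'$. It consists of all alternating words
in the primed letters that do not end in $j'$. Suppose that $G$ solves
\eqref{eq-ell} there, with a polynomial $c\ne0$ of degree $d$. Then
\begin{equation}\label{eq-horner}
G[w]=c[w]\Omega+\sum_iX_{i'}G[wi].
\end{equation}
So $G[w]=0$ for $|w|>d$, and $G[w]=c[w]\Omega$ for $|w|=d$. The last equation in
\eqref{eq-ell} shows that no monomial of degree $d$ in $c$ ends in $t_j$.

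Let $\mathcal F_k$ be the span of $\Omega$ and of the tensors
$q_1(x_{i_1'})\xi_{i_1'}\otimes\dots\otimes q_l(x_{i_l'})\xi_{i_l'}$ in the
branch, where the $q_r$ are centred square-integrable polynomials whose degrees
add up to at most $k$. Since the supports are infinite, non-zero polynomials are
non-zero in $L^2(\mu_{i'})$. So $\mathcal F_k/\mathcal F_{k-1}$ has a basis
labelled by certain monomials of degree $k$: a tensor with monic $q_r$ of degrees
$a_r$ corresponds to $t_{i_1}^{a_1}\cdots t_{i_l}^{a_l}$.

The operator $X_{i'}$ maps $\mathcal F_k\cap\Dom X_{i'}$ into $\mathcal F_{k+1}$.
On leading terms it is left multiplication by $t_i$, with the single exception
that $X_{j'}\Omega=0$. By \eqref{eq-horner}, $u^*G=G[\emptyset]$ therefore lies
in $\mathcal F_d$, and its leading term is the homogeneous part of degree $d$ of
$c$. This contradicts $u^*G=0$. So the linearization is elliptic.
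\end{proof}

\section{Monotone and Boolean Convolutions}

We now ask which polynomials can be evaluated at all independent operators. The
following definition does not refer to a linearization or to a domain.

\begin{definition}
A self-adjoint polynomial $P$ is \emph{admissible} for $\T$ if, for all
$(H_j,\xi_j)$ and all sequences of bounded self-adjoint operators $x_j^{(n)}$
that converge to self-adjoint operators $x_j$, the sequence $P(X^{(n)})$
converges to a self-adjoint operator.
\end{definition}

Interlacing two sequences shows that the limit depends only on the $x_j$. Its
distribution is the weakly continuous extension to all probability measures of
the convolution that $P$ defines for compactly supported ones. Note that
admissibility concerns the operator, and not only its distribution in $\Omega$.

We may assume that $P(0)=0$. Let $P_j(t)=P(0,\dots,t,\dots,0)$, with $t$ in the
$j$-th place, and let $d_j$ be its degree, with $d_j=0$ if $P_j=0$. A
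\emph{matrix model} is a choice of spaces $H_j=\C^{n_j}$, unit vectors $\xi_j$
and real diagonal matrices $x_j=\mathrm{diag}(a_{j1},\dots,a_{jn_j})$.

\begin{theorem}\label{thm-class}
\begin{enumerate}
\item[(i)] $P$ is admissible for boolean independence of $N$ operators if and
only if, in every matrix model, the polynomial $\det(z-P(X))$ has degree at most
$d_j$ in $a_{jk}$, for all $j$ and $k$.
\item[(ii)] $P(t_1,t_2)$ is admissible for monotone independence if and only if,
in every matrix model with $H_1=\C$, the polynomial $\det(z-P(X))$ has degree at
most $d_2$ in each $a_{2k}$.
\end{enumerate}
\end{theorem}

\subsection{A common model}

Both cases will be reduced to finite rank perturbations. For bounded $x_j$
consider on $\bigoplus_jH_j$ the operators
\begin{equation}\label{eq-A}
D=\bigoplus_jP_j(x_j),\qquad
A=D+\sum_{\alpha,\beta}C_{\alpha\beta}|e_\alpha\rangle\langle e_\beta| .
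\end{equation}
Here $\alpha,\beta$ run over the pairs $(j,a)$ with $0\le a\le\kappa$, for a
fixed $\kappa\ge\max_jd_j$, and $e_{(j,a)}=x_j^a\xi_j$. The $C_{\alpha\beta}$ are
fixed polynomials in a real parameter $\theta$ and in the moments of the $\mu_j$.
We assume that $A$ is self-adjoint for all choices of $\theta$ and $x_j$.

Fix $z\notin\R$ and put $\phi_{(j,a)}(t)=t^a/(z-P_j(t))$. This function is
bounded exactly when $a\le d_j$. We also write $\phi_{(j,a)}$ for the vector
$\phi_{(j,a)}(x_j)\xi_j$. Let $g$ be the list of the integrals
$\int\phi_{(j,a)}\,{\rm d}\mu_j$ with $a<d_j$. Let $m$ be the list of the moments
$m_{jk}=\int t^k\,{\rm d}\mu_j$, $k\ge1$, up to a sufficiently high order.

By Euclidean division, the entries
$\Gamma_{\alpha\beta}=\langle e_\alpha,(z-D)^{-1}e_\beta\rangle$ are affine
functions of $(g,m)$. Put
\[
\Delta=\det(1-\Gamma C),\qquad\Theta=C(1-\Gamma C)^{-1}.
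\]
We regard $\Delta$ and $\Delta\Theta$ as polynomials in independent variables
$\theta,g,m$. At the values given by bounded $x_j$ we have $\Delta\ne0$, since
$z-A$ is invertible, and
\begin{equation}\label{eq-res}
(z-A)^{-1}=(z-D)^{-1}+\sum_{\alpha,\beta}\Theta_{\alpha\beta}
|\phi_\alpha\rangle\langle\overline{\phi_\beta}| .
\end{equation}
In a matrix model,
\begin{equation}\label{eq-det}
\det(z-A)=\Delta\prod_{j,k}\big(z-P_j(a_{jk})\big).
\end{equation}

\begin{proposition}\label{prop-model}
The following are equivalent.
\begin{enumerate}
\item[(a)] Whenever $\theta_n\to\theta$ and bounded operators $x_j^{(n)}$
converge to self-adjoint operators $x_j$, the corresponding operators $A_n$
converge to a self-adjoint operator.
\item[(b)] In every matrix model, $\det(z-A)$ has degree at most $d_j$ in each
$a_{jk}$.
\item[(c)] For all $\theta\in\R$ and $z\notin\R$, $\Delta$ does not depend on
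$m$.
\item[(d)] For all $\theta\in\R$ and $z\notin\R$, $\Theta$ does not depend on
$m$.
\end{enumerate}
In this case the resolvent of the limit in {\rm(a)} is given by \eqref{eq-res},
and it is jointly strongly continuous in $\theta$ and the $x_j$.
\end{proposition}

\begin{proof}
Fix $\theta$ and $z$. Call $(\mu_j)_j$ a \emph{test tuple} if each $\mu_j$ is
finitely supported, with an atom at $0$ and at least $\kappa+1$ other atoms. For
each $j$, the functions $1$, $\phi_{(j,a)}$ with $a<d_j$, and $t^k$ with $k\ge1$
are linearly independent over $\C$. So the values $(g,m)$ of the test tuples form
a convex set that lies in no complex affine hyperplane. A polynomial that
vanishes on such a set vanishes identically.

Realize a test tuple on $H_j=L^2(0,1)$, $\xi_j=1$, by step functions $x_j$ that
vanish on some interval $(0,\eta)$. A \emph{spike} replaces one $x_j$ by
$x_j+t1_{(0,\varepsilon)}$, where $t\in\R$ and $0<\varepsilon<\eta$. It replaces
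$\mu_j$ by $\mu_j+\varepsilon(\delta_t-\delta_0)$. The vectors $\phi_\alpha$
remain linearly independent when restricted to $(\eta,1)$. Hence there are
vectors $f_\alpha,f'_\alpha$, supported in $(\eta,1)$, with
\[
\langle f_\alpha,\phi_\beta\rangle
=\langle\overline{\phi_\beta},f'_\alpha\rangle=\delta_{\alpha\beta}.
\]
By \eqref{eq-res}, for every spike,
\begin{equation}\label{eq-test}
\Theta_{\alpha\beta}=\big\langle f_\alpha,
\big((z-A)^{-1}-(z-D)^{-1}\big)f'_\beta\big\rangle .
\end{equation}
So $\Theta$ is bounded uniformly over all spikes of a given test tuple. If (a)
holds, then $\Theta$ tends to its original value as $\varepsilon\to0$, however
$t$ varies, because the spiked operator converges to $x_j$.

(b)$\Leftrightarrow$(c). By \eqref{eq-det}, (b) says that $\Delta$ stays bounded
when one atom moves to infinity. This follows from (c), since $g$ stays bounded.
Conversely, assume (b). For a spike, $\Delta$ is a polynomial in $\varepsilon$ of
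bounded degree, and it is bounded in $t$ for each $\varepsilon\in(0,\eta)$. By
interpolation its coefficients are bounded in $t$. The coefficient of
$\varepsilon$ is $\sum_kt^k\,\partial\Delta/\partial m_{jk}$ plus a bounded
function. So all $\partial\Delta/\partial m_{jk}$ vanish at every test tuple, and
hence identically.

Each of (a) and (c) implies (d). Suppose that $\Theta$ depends on $m_{jk}$, and
take $k$ maximal for this $j$. Use the spikes $t=n$,
$\varepsilon=\gamma n^{-k}$, with $\gamma>0$. As $n\to\infty$, the list $g$ and
the moments of order less than $k$ tend to their original values, while $m_{jk}$
increases by $\gamma$ in the limit. The higher moments of $\mu_j$ do not enter
$\Theta$. Therefore $\Theta$ tends to its value $\Theta_\gamma$ at the original
point with $m_{jk}$ replaced by $m_{jk}+\gamma$, provided that $\Delta\ne0$
there.

This proviso holds for small $\gamma$, and under (a) we get
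$\Theta_\gamma=\Theta_0$. Under (c) it holds for all $\gamma$, and
$\Theta_\gamma$ is a polynomial in $\gamma$. It is bounded for $\gamma>0$ by
\eqref{eq-test}, so it is again constant. In both cases the polynomial
$\Delta^2\,\partial\Theta/\partial m_{jk}$ vanishes at every test tuple, and
hence identically. This is a contradiction.

(d)$\Rightarrow$(c). We have $\Delta\cdot\det(1+\Gamma\Theta)=1$. By (d), both
factors are polynomials in $m$ over the field $\C(g)$. So both have degree zero.

(c) and (d) imply (a). We first show that only bounded functions $\phi_\alpha$
occur in \eqref{eq-res}. Suppose that $\Theta_{(j,a),\beta}$ is not identically
zero for some $a>d_j$, and take $a$ maximal. Choose a test tuple at which this
entry does not vanish, and use the spikes $t=n$, $\varepsilon=1/n$. By (c) and
(d), $\Theta$ tends to its original value. On $(0,1/n)$ the $j$-th component of
$(z-A)^{-1}f'_\beta$ equals
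\[
\sum_b\Theta_{(j,b),\beta}\,\phi_{(j,b)}(n),
\]
which grows like $n^{a-d_j}$. The norm of $(z-A)^{-1}f'_\beta$ thus grows at
least like $\sqrt n$, contradicting $\|(z-A)^{-1}\|\le|{\rm Im}\,z|^{-1}$. The
same argument for the adjoint treats the index $\beta$.

Now let the $x_j$ be arbitrary self-adjoint operators. The list $g$ is still
defined. By Richter's theorem it is also attained by finitely supported measures,
so $\Delta(\theta,g)\ne0$. Hence the right-hand side of \eqref{eq-res} defines a
bounded operator $\rho$. By (F1), $\rho$ depends strongly continuously on
$\theta$ and the $x_j$. By (F3), it only remains to show that $\rho$ is
injective.

Let $\rho f=0$. Then $(z-D)^{-1}f=\sum_\alpha c_\alpha\phi_\alpha$, where
$c_\alpha=-\sum_\beta\Theta_{\alpha\beta}\langle\overline{\phi_\beta},f\rangle$.
So the $j$-th component of $f$ is $q_j(x_j)\xi_j$, where the polynomial
$q_j=\sum_ac_{(j,a)}t^a$ belongs to $L^2(\mu_j)$. Choose finitely supported
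probability measures $\tilde\mu_j$ that give the same integrals as $\mu_j$ to
\[
\phi_{(j,a)},\qquad\phi_{(j,a)}q_j\quad(a\le d_j),\qquad|q_j|^2 .
\]
The vector $(q_j)_j\in\bigoplus_jL^2(\tilde\mu_j)$ has the same norm as $f$. It
is annihilated by the operator \eqref{eq-res} associated with the $\tilde\mu_j$,
and this operator is a resolvent. Therefore $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-class}]
(i) Embed the boolean product space $\C\Omega\oplus\bigoplus_jH_j^\circ$ into
$\bigoplus_jH_j$ by identifying $\Omega$ with $\xi_1$. Extend $X_j$ and $x_j$ by
zero. Then
\[
X_j=U_jx_jU_j,\qquad U_j=1-|\xi_1-\xi_j\rangle\langle\xi_1-\xi_j| .
\]
So $X_j-x_j$ is a combination of operators $|e_\alpha\rangle\langle e_\beta|$
whose coefficients are polynomials in the moments. Such combinations are stable
under multiplication by each other and by the $x_i$, and $x_ix_j=0$ for
$i\ne j$. Hence $P(X)\oplus0$ has the form \eqref{eq-A}. The additional summand
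has dimension $N-1$. It multiplies the determinant by $z^{N-1}$ and has no effect
on convergence. The assertion follows from Proposition \ref{prop-model}.

(ii) Here $H=H_2\otimes H_1$, $X_1=|\xi_2\rangle\langle\xi_2|\otimes x_1$ and
$X_2=x_2\otimes1$. The operator
$A=P(\theta|\xi_2\rangle\langle\xi_2|,x_2)$ on $H_2$ has the form \eqref{eq-A},
with a single summand. It equals $P(X)$ when $H_1=\C$ and $x_1=\theta$. So
admissibility implies (a), and hence the degree condition (b).

Conversely, assume (b), and let $\rho(\theta,x_2)$ be the resolvent from
Proposition \ref{prop-model}. If $E$ is the spectral measure of $x_1$, then
\begin{equation}\label{eq-int}
\int\rho(\theta,x_2)\otimes{\rm d}E(\theta)
\end{equation}
is the resolvent of a direct integral of self-adjoint operators. For bounded
$x_1,x_2$ it equals $(z-P(X))^{-1}$.

Let $x_j^{(n)}\to x_j$, and apply \eqref{eq-int} to $f\otimes h$ with unit
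vectors $f,h$. The $H_2$-valued functions $\rho(\theta,x_2^{(n)})f$ are uniformly
bounded and converge to $\rho(\theta,x_2)f$ locally uniformly in $\theta$. The
measures $\law(x_1^{(n)},h)$ are tight. So we may replace $x_2^{(n)}$ by $x_2$,
with an error that tends to zero. The bounded continuous function
$\rho(\theta,x_2)f$ is a bounded, locally uniform limit of continuous functions
with values in finite-dimensional subspaces. For those, (F1) gives the required
convergence, and tightness again controls the error. Thus \eqref{eq-int} is
strongly continuous in $(x_1,x_2)$, and $P$ is admissible.
\end{proof}

\subsection{Some relations with linearizations}

By condition (c), admissibility can be decided by expanding one determinant.
Often it can be read off from the coefficients of $P$.

\begin{corollary}\label{cor-rank}
If $\rk_jP\le d_j$ for all $j$, then $P$ is admissible for boolean independence.
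If $N=2$ and $\rk_2P\le d_2$, then $P$ is admissible for monotone independence.
\end{corollary}

\begin{proof}
Use the minimal linearization. In a matrix model $1-L$ is nilpotent, so
$\det L=1$ and
\[
\det(z-P(X))=\det\begin{pmatrix}z&u^*\\ v&L\end{pmatrix}.
\]
In the models of Theorem \ref{thm-class}, the relevant variable $a_{jk}$ enters
this matrix affinely. Its coefficient is the tensor product of $-T_j$ with a rank
one projection, and has rank $\rk_jP$.
\end{proof}

The corollary applies to $t_1+t_2$, to $(1+t_1)(1+t_2)(1+t_1)$ in the boolean
case, and to $(1+t_1)t_2(1+t_1)$ and $t_2(1+t_1)t_2$ in the monotone case. After
the substitutions $1+t_1=\sqrt X$ or $X$, and similarly for $t_2$, these are the
sums and positive products considered in \cite{Fr}. The rank condition is not
necessary, because boolean independent operators satisfy polynomial identities
such as $X_1X_2X_1X_2^2X_1=X_1X_2^2X_1X_2X_1$.

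In degree two, Theorems \ref{thm-ell} and \ref{thm-class} together give a
complete list.

\begin{corollary}
Let $P=\sum_{i,j}Q_{ij}t_it_j+\sum_jl_jt_j$, where $Q$ is hermitian and the $l_j$
are real. The following are equivalent.
\begin{enumerate}
\item[(i)] $P$ is admissible for every tree.
\item[(ii)] $P$ is admissible for boolean independence.
\item[(iii)] For every $j$, either $Q_{jj}\ne0$ or the $j$-th column of $Q$
vanishes.
\end{enumerate}
For $N=2$, $P$ is admissible for monotone independence if and only if
$Q_{22}\ne0$ or $Q_{12}=0$.
\end{corollary}

\begin{proof}
Assume (iii), and let $G,c$ solve \eqref{eq-ell} for the minimal linearization.
Then $c=\alpha+\beta\sum_iQ_{ij}t_i$, where we take $\beta=0$ if the column
vanishes. By Horner's scheme, $G[i]=\beta Q_{ij}\Omega$. The last equation in
\eqref{eq-ell} gives $\beta Q_{jj}=0$, so $\beta=0$. Now
$0=G[\emptyset]=\alpha\Omega$, so $c=0$. Theorem \ref{thm-ell} yields (i), which
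contains (ii).

Suppose that $Q_{jj}=0$ and $Q_{ij}\ne0$, so that $d_j\le1$. Take $H_k=\C$ for
$k\ne j$, with $x_i=1$ and $x_k=0$ for $k\neq i,j$. Take $H_j=\C^2$ and, in an
orthonormal basis that begins with $\xi_j$, let all four entries of $x_j$ be
$a/2$. The eigenvalues of $x_j$ are $a$ and $0$. The part of $P(X)$ that depends
on $a$ is
\[
\frac a2\begin{pmatrix}l_j+2\,{\rm Re}\,Q_{ij}&l_j+Q_{ij}\\
l_j+\overline{Q_{ij}}&l_j\end{pmatrix},
\]
and its determinant is $-a^2|Q_{ij}|^2/4$. So the degree condition fails. This
proves that (ii) implies (iii), and also the necessity in the monotone case.
Sufficiency in the monotone case follows from Corollary \ref{cor-rank}, since
$\rk_2P\le2$ always, and $\rk_2P=d_2$ when the second column of $Q$ vanishes.
\end{proof}

For example, $t_1^2+t_2^2+\gamma(t_1t_2+t_2t_1)$ defines a weakly continuous
convolution of arbitrary probability measures for every tree and every real
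$\gamma$. The polynomial $t_2^2+t_1t_2+t_2t_1$ is admissible for monotone but not
for boolean independence. The commutator $i(t_1t_2-t_2t_1)$ and the
anticommutator $t_1t_2+t_2t_1$ are admissible for neither.

\end{document}
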